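\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hb}{\opH^\bullet}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
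\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The cohomology ring of an infinitesimal unipotent radical for all $p>h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_J$ be the unipotent radical of a standard parabolic subgroup of a simple algebraic group, in characteristic $p$ greater than the Coxeter number $h$. We determine exactly when $\Hb((U_J)_1,k)$ is isomorphic as a ring to $S^\bullet(\fu_J^*)^{(1)}\otimes\Hb(\fu_J,k)$. The isomorphism holds unless there are two root lengths, $p=h+1$, and some short simple root is orthogonal to $J$. In those cases it fails. The general bounds known previously were $p>2(h-1)$ for $J=\emptyset$ and $p>3(h-1)$ for arbitrary $J$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $U_J$ be the unipotent radical of a parabolic subgroup $P_J$ of a simple algebraic group over a field $k$ of characteristic $p>h$. The cohomology of the Frobenius kernel $(U_J)_1$ is assembled from two known pieces. One is a polynomial ring generated in degree two. The other is the Lie algebra cohomology $\Hb(\fu_J,k)$, which is given by Kostant's formula. By work of Friedlander and Parshall \cite{FP1} and of Drupieski, Nakano and Ngo \cite{DNN}, there is an isomorphism
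\begin{equation}\label{eq:main}
\Hb((U_J)_1,k)\cong S^\bullet(\fu_J^*)^{(1)}\otimes\Hb(\fu_J,k)
\end{equation}
of graded modules for the Levi factor.

Whether \eqref{eq:main} holds for rings is a more delicate question. It is proved in \cite[Theorem 3.1.1]{DNN} that it does if $J=\emptyset$ and $p>2(h-1)$, or if $p>3(h-1)$. For such primes the weights leave no room for the product to be deformed. The same paper reports a computer calculation showing failure in type $B_2$ for $p=5$. Carlson and Nakano \cite{CN} found further failures in type $A_2$ for $p=3$ and in type $G_2$ for $p=7$, and proved the ring isomorphism in type $A_3$ for $p=5$ (all with $J=\emptyset$). We know of no result in general rank for $J=\emptyset$ and $h<p\le 2(h-1)$.

In this paper we settle the question for every root system, every $J$, and every $p>h$.

\subsection{Main results}

Call the triple $(\Phi,p,J)$ \emph{exceptional} if the root system $\Phi$ has two root lengths, $p=h+1$, and some short simple root is orthogonal to every root in $J$. In Section \ref{sec:ring} we prove that if $p>h$ and $(\Phi,p,J)$ is not exceptional, then \eqref{eq:main} holds as an isomorphism of graded $P_J$-algebras (Theorem \ref{thm:iso}). In Section \ref{sec:fail} we prove that in every exceptional case the two sides are not isomorphic even as graded $k$-algebras (Theorem \ref{thm:fail}). For $J=\emptyset$ the answer covers all odd primes (Corollary \ref{cor:borel}):
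\[
\Hb(U_1,k)\cong S^\bullet(\fu^*)^{(1)}\otimes\Hb(\fu,k)\ \text{ as graded rings}
\iff
\begin{cases}
p>h & \text{in types } A,D,E,\\
p>h+1 & \text{in types } B,C,F,G.
\end{cases}
\]
We do not treat $J\ne\emptyset$ with $p\le h$, nor the quantum analogs considered in \cite{DNN}.

As in \cite{DNN}, the problem is to decide whether a certain copy of $\Hb(\fu_J,k)$ is closed under multiplication. Its structure constants are polynomials, which we study in Section \ref{sec:poly}. The new step, taken in Section \ref{sec:deriv}, is to differentiate them. We construct a derivation of degree $-2$, in the spirit of a Gauss--Manin connection, which acts on the polynomial ring by partial differentiation. The construction combines van Est's comparison of group cochains with invariant forms \cite{vE} and Cartier's classes $x^{p-1}dx$. It is obstructed by certain differential forms, of degree $p-2$ in the simply-laced case. These vanish on the orbit of a root vector, because its projectivization has dimension at most $h-2$. Short roots require further arguments.

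\subsection{Notation}\label{sub:notation}

We mostly follow \cite{DNN}. The field $k$ is algebraically closed of characteristic $p>2$, and $G$ is simple and simply connected, with maximal torus $T$, weight lattice $X$, roots $\Phi$ and Weyl group $W$. The simple roots $\Delta=\{\alpha_1,\dots,\alpha_n\}$ are numbered as in \cite{Bou}, and $\rho$ is half the sum of $\Phi^+$. If there is only one root length, all roots are called long. For $J\subseteq\Delta$, the parabolic subgroup $P_J=L_J\ltimes U_J$ contains the positive root subgroups, and $U=U_\emptyset$. Lie algebras are denoted by the corresponding Fraktur letters.

For a $T$-stable subspace $\fn\subseteq\fu$, let $\Phi(\fn)$ be its set of roots, let $\{e_\gamma\}$ be a basis of root vectors, and let $\{x_\gamma\}$ be the dual coordinates. The corresponding generator of $S^\bullet(\fn^*)^{(1)}$ is written $t_\gamma$. It has weight $-p\gamma$ and cohomological degree two. When $p>h$ there is a $P_J$-equivariant isomorphism of varieties $\exp:\fu_J\to U_J$ under which the group law is given by the Hausdorff series \cite[\S2.2]{Ser}, \cite[\S5]{Sei}.

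\section{Structure polynomials}\label{sec:poly}

Throughout this section $p\ge h$.

\subsection{Weight combinatorics and root strings}

Let $\Pi$ be the set of weights of $\Lambda^\bullet(\fu^*)$. The first lemma refines \cite[Lemmas 2.1.4 and 2.1.6]{DNN}.

\begin{lemma}\label{lem:weights}
Let $\mu_1,\mu_2,\mu_3\in\Pi$, $\beta\in\Phi$ and $\sigma\in\Z\Phi$.
\begin{enumerate}
\item[(a)] $|(\mu_1+\rho,\beta^\vee)|\le h-1$.
\item[(b)] If $\mu_1=\mu_2-p\sigma$, then $\sigma=0$.
\item[(c)] If $\mu_1+\mu_2=\mu_3-p\sigma$, then $p\,|(\sigma,\beta^\vee)|\le4(h-1)$. In particular $|(\sigma,\beta^\vee)|\le3$. Moreover, $\sigma=0$ if $\sigma\in p\Z\Phi$ or if $p>2(h-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu_1+\rho=\frac12\sum_{\gamma>0}\pm\gamma$. The number $\frac12\sum_{\gamma>0}|(\gamma,\beta^\vee)|$ depends only on the $W$-orbit of $\beta$, and equals $(\rho,\beta^\vee)$ when $\beta$ is dominant. So it is at most $h-1$, with equality if $\beta$ has minimal length. This gives (a). A nonzero element of $\Z\Phi$ is not conjugate to a minuscule weight, so it pairs to at least $2$ with some coroot. Now (b) follows from (a), and so does (c), on writing $p\sigma=(\mu_3+\rho)-(\mu_1+\rho)-(\mu_2+\rho)+\rho$.
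\end{proof}

Suppose $\Phi$ is not of type $G_2$. For $\gamma\in\Phi(\fu_J)$ put
\[
\nu_J(\gamma)=2+\#\{\beta\in\Phi(\fu_J):\beta+\gamma\in\Phi\}+\#\{\beta\in\Phi(\fu_J):\beta+2\gamma\in\Phi\},
\]
so that $\nu_J\le\nu_\emptyset$. The $\gamma$-strings in $\Phi\setminus\{\pm\gamma\}$ come in opposite pairs. Let $d_2$ and $d_3$ be the numbers of pairs of strings with two and three elements. The preceding proof shows that
\begin{equation}\label{eq:strings}
d_2+2d_3\le h-2,\quad\text{with equality if $\gamma$ has minimal length.}
\end{equation}

\begin{lemma}\label{lem:nu}
If $\gamma$ is long, then $\nu_\emptyset(\gamma)\le h$. If $\gamma$ is short, then $\nu_\emptyset(\gamma)=h+2-\hgt(\gamma^\vee)$ in type $C_n$, and $\nu_\emptyset(\gamma)=16-\hgt(\gamma^\vee)$ in type $F_4$.
\end{lemma}

\begin{proof}
Recall that $\hgt(\gamma^\vee)=\frac12\sum_{\beta>0}(\beta,\gamma^\vee)$. A pair of two-element strings contributes $(1,0)$ to $(\nu_\emptyset(\gamma),\hgt(\gamma^\vee))$ if one of the strings is positive, and $(0,1)$ otherwise. A pair of three-element strings contributes $(3,0)$ or $(1,2)$. Hence $\nu_\emptyset(\gamma)+\hgt(\gamma^\vee)=3+d_2+3d_3$. Apply \eqref{eq:strings}, noting that $d_3=0$, $1$, $3$ in the three cases.
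\end{proof}

\subsection{Module structure}\label{sub:module}

Let $N$ be a $T$-stable connected closed subgroup of $U$, and let $M$ be a finite-dimensional $NT$-module. By \cite[Proposition 1.1]{FP1} there is a $T$-equivariant spectral sequence of $S^\bullet(\fn^*)^{(1)}$-modules
\[
E_2^{2i,j}=S^i(\fn^*)^{(1)}\otimes\opH^j(\fn,M)\Rightarrow\opH^{2i+j}(N_1,M).
\]
For a $T$-module $V$, let $V_\Pi$ be the sum of the weight spaces with weights in $\Pi$. Suppose all weights of $\Hb(\fn,M)$ lie in $\Pi$. Then Lemma \ref{lem:weights}(b) shows that the spectral sequence collapses, that the edge map sends $\Hb(N_1,M)_\Pi$ isomorphically onto $\Hb(\fn,M)$, and that multiplication gives
\begin{equation}\label{eq:free}
\Hb(N_1,M)=S^\bullet(\fn^*)^{(1)}\otimes\Hb(N_1,M)_\Pi .
\end{equation}

Set $\cA=\Hb((U_J)_1,k)$, $\cS=S^\bullet(\fu_J^*)^{(1)}$ and $\cB=\cA_\Pi$, so that $\cA=\cS\otimes\cB$. Fix a basis $\{b_s\}$ of $\cB$ consisting of homogeneous weight vectors. Any two basis elements $b,b'$ satisfy a relation
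\begin{equation}\label{eq:relation}
bb'=\sum_sF_sb_s,\qquad F_s\in\cS.
\end{equation}
We call the $F_s$ \emph{structure polynomials}. A nonzero structure polynomial $F$ is homogeneous and has weight $-p\sigma(F)$, where $\sigma(F)\in\N\Delta$ is subject to Lemma \ref{lem:weights}(c). In particular, a nonconstant $F$ is not a $p$-th power, so some $\partial F/\partial t_\gamma$ is nonzero.

\begin{lemma}\label{lem:criterion}
The following are equivalent:
\begin{enumerate}
\item[(a)] All structure polynomials are constant, that is, $\cB$ is a subalgebra.
\item[(b)] $\cA\cong\cS\otimes\Hb(\fu_J,k)$ as graded $k$-algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) holds, then the edge map $\cB\to\Hb(\fu_J,k)$ and the multiplication map $\cS\otimes\cB\to\cA$ are algebra isomorphisms.

Assume (b). Then an element of $\cA^2$ killed by all derivations of degree $-2$ is nilpotent. So the finite-dimensional $T$-module of such derivations maps onto the dual of the span of the $t_\gamma$. Hence there are derivations $\partial_\gamma$ of weight $p\gamma$ that restrict to $\partial/\partial t_\gamma$ on $\cS$. They kill $\cB$ by Lemma \ref{lem:weights}(b). Applying them to \eqref{eq:relation} shows that all partial derivatives of the $F_s$ vanish.
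\end{proof}

\begin{lemma}\label{lem:semi}
Let $p>h$. Then $\cB$ is a $P_J$-submodule of $\cA$ on which $U_J$ acts trivially, and every structure polynomial is a semi-invariant for $P_J$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.2.1]{DNN}, \eqref{eq:main} holds as $L_J$-modules, so $\cB$ is $L_J$-stable. The group $(U_J)_1$ acts trivially on $\cA$. The remaining divided powers $e_\gamma^{(pa)}$, $a>0$, kill $\cB$ by Lemma \ref{lem:weights}(b). So $U_J$ acts trivially on $\cB$.

The structure polynomials span the image of a $P_J$-homomorphism $\cB\otimes\cB\otimes\cB^*\to\cS$. It suffices to show that for each $\alpha\in J$, the corresponding subgroup $SL_2$ acts trivially on this image. The weights of $SL_2$ in $\cB$ are at most $h-2$, by Lemma \ref{lem:weights}(a). Thus $\cB$ is a tilting module for $SL_2$, and $\cB\otimes\cB\otimes\cB^*$ is a sum of indecomposable tilting modules $T(\lambda)$ with $\lambda<3p-2$. By \cite[II.E.9]{Jan}, the $(SL_2)_1$-coinvariants of such a $T(\lambda)$ are zero unless $\lambda\in\{0,2p-2\}$, in which case they form the trivial module. Since $(SL_2)_1$ acts trivially on $\cS$, the claim follows.
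\end{proof}

The last argument is an easy analog of the theorem of Brundan and Kleshchev on socles of tensor products of restricted modules \cite{BrK}.

For a structure polynomial $F$, let $\Sigma(F)$ be the set of $\gamma$ such that $t_\gamma$ occurs in $F$. If $p>h$, the directions along which $F$ is constant form a $P_J$-submodule. Therefore
\begin{equation}\label{eq:closed}
\gamma\in\Sigma(F),\quad\beta\in\Phi^+\cup\Phi_J,\quad\gamma-\beta\in\Phi(\fu_J)\quad\Longrightarrow\quad\gamma-\beta\in\Sigma(F).
\end{equation}

\subsection{Passing to a Levi subgroup}\label{sub:levi}

Let $J\subseteq K\subseteq\Delta$, and set
\[
N=U_J\cap L_K,\qquad M=\Hb(\fu_K,k),\qquad\cA'=\Hb(N_1,M).
\]
Then $\cA'$ is an algebra, graded by total degree. If $K=\Delta$, then $M=k$ and $\cA'=\cA$.

\begin{lemma}\label{lem:levi}
There is a $T$-equivariant homomorphism of graded algebras $\psi:\cA\to\cA'$ that maps $\cB$ isomorphically onto $\cA'_\Pi$. On $\cS$ it is the restriction of functions to $\fn$.
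\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda^\bullet(\fu_K^*)$. By \cite[Theorem 4.2.1]{UGA1}, $M$ is the direct sum of the simple $L_K$-modules of highest weights $w\rho-\rho$, where $w$ runs over the minimal length right coset representatives of $W_K$ in $W$. The weight $w\rho-\rho$ occurs once in $\Lambda$, and its weight vector is a cocycle and a highest weight vector. Since this weight lies in the bottom alcove for $L_K$, the vector generates a simple module. So $M$ lifts to an $L_K$-submodule of cocycles in $\Lambda$. Pairing with this submodule into the top degree gives, by Poincar\'e duality, an equivariant chain map $\Lambda\to M$ that sends each cocycle to its class. Hence $\Hb(N_1,\Lambda)\cong\cA'$ as algebras, and $\Hb(\fn,M)\cong\Hb(\fu_J,k)$.

Let $R$ be the smash product of the universal enveloping algebra of $\fu_K$ with the restricted enveloping algebra $u(\fn)$. The tensor product of the bar resolution for $u(\fn)$ with the Koszul resolution for $\fu_K$ is a free $R$-resolution of $k$. Together with its diagonal map, it gives an algebra isomorphism $\Hb(R,k)\cong\Hb(N_1,\Lambda)$. Let $\psi$ be induced by $R\to u(\fu_J)$.

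The edge map $\cA\to\Hb(\fu_J,k)$ factors through $\psi$, so $\psi$ is injective on $\cB$. By \eqref{eq:free} and a dimension count, $\psi(\cB)=\cA'_\Pi$. For $\gamma\in\Phi(\fn)$ the class $t_\gamma$ is inflated from $N_1$, so $\psi(t_\gamma)=t_\gamma$. For $\gamma\in\Phi(\fu_K)$, \eqref{eq:free} shows that $\cA'$ has no element of degree two and weight $-p\gamma$.
\end{proof}

\section{Differentiating the cup product}\label{sec:deriv}

In Sections \ref{sec:deriv} and \ref{sec:ring} we assume $p>h$.

\subsection{Horizontal forms}

Let $\Omega(\fy)$ be the algebra of polynomial differential forms on a finite-dimensional vector space $\fy$. We give linear functions and their differentials \emph{order} one, and write $\omega_a$ for the component of $\omega$ of order $a$. The \emph{degree} of a form has its usual meaning. Let $\iota$ be contraction with the Euler vector field, so that $d\iota+\iota d=a$ in order $a$. Let $\Theta_a(\fy)$ be the space of forms of order $a$ killed by $\iota$. For $a>0$ these forms lie in the image of $\iota$, by exactness of the Koszul complex. The space $\Theta(\fy):=\Theta_p(\fy)$ is a complex under $d$.

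\begin{lemma}\label{lem:torus}
Let $\fs$ be a space of linear vector fields on $\fy$ that are diagonal in some basis. Let $\cI\subseteq\Theta(\fy)$ be a subcomplex stable under contraction with $\fs$. Then the inclusion of invariants $\cI^\fs\subseteq\cI$ is a quasi-isomorphism. In particular, the cohomology of $\Theta(\fy)$ is the space $\fy^{*(1)}$ of $p$-th powers of linear functions, in degree zero.
\end{lemma}

\begin{proof}
By Cartan's formula, $\cI$ is stable under $\fs$, and every nonzero $\fs$-weight space is contractible. For the last statement take all diagonal vector fields. Their contractions anticommute with $\iota$, so they preserve $\Theta(\fy)$.
\end{proof}

Keep the notation of Section \ref{sub:levi}, and identify $N$ with $\fn$ by $\exp$. For $f\in\Lambda^\bullet(\fn^*)\otimes M$, let $\hat f\in\Omega(\fn)\otimes M$ be the left-equivariant $M$-valued form with value $f$ at the identity. The map $f\mapsto\hat f$ is multiplicative. For $\xi\in\fn^*$ and $m\in M$ it is given at the point $x$ by
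\begin{equation}\label{eq:MC}
\hat\xi=\xi\Big(\sum_{a\ge0}\frac{(-\ad x)^a}{(a+1)!}\,dx\Big),\qquad\hat m=\exp(x)\,m.
\end{equation}
The \emph{obstruction forms} are the following elements of $\Theta(\fn)\otimes M$:
\[
\iota\hat f_p\quad\text{and}\quad\iota\hat f_a\cdot\iota\hat g_{p-a},\qquad f,g\in\Lambda^\bullet(\fn^*)\otimes M,\quad0<a<p.
\]
Their span is stable under $NT$.

\subsection{A derivation of degree $-2$}

\begin{proposition}\label{prop:deriv}
Let $\kappa:\fy\to\fn$ be a homomorphism of finite-dimensional $NT$-modules, and let $\cI\subseteq\Theta(\fy)$ be an $NT$-stable subcomplex. Assume that
\begin{enumerate}
\item[(i)] $\kappa^*$ maps every obstruction form into $\cI\otimes M$, and
\item[(ii)] all weights of $\fy^{*(1)}$ and of $\Hb(\cI)$ lie in $-p(\N\Delta\setminus\{0\})$.
\end{enumerate}
Then there are nonzero constants $c_\gamma$ such that, for every relation \eqref{eq:relation}, the element
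\begin{equation}\label{eq:dF}
\sum_s\sum_{\gamma\in\Phi(\fn)}c_\gamma\,\frac{\partial\psi(F_s)}{\partial t_\gamma}\,\psi(b_s)\otimes(\kappa^*x_\gamma)^p
\end{equation}
lies in the image of $\Hb(N_1,\cI\otimes M)\to\Hb(N_1,\Theta(\fy)\otimes M)=\cA'\otimes\fy^{*(1)}$.
\end{proposition}

\begin{proof}
Set $\cR=\Theta(\fy)/\cI$. We construct a $T$-equivariant derivation
\[
\nabla:\cA'\to\opH^{\bullet-2}(N_1,\cR\otimes M)
\]
that sends $t_\gamma$ to the class of $c_\gamma(\kappa^*x_\gamma)^p$.

\emph{Step 1: the complexes.} Let $\overline\Omega=\Omega(\fn)/(x_\gamma^p)$ be the de Rham complex of $N_1$. The group scheme $\Gamma=N_1\times N_1$ acts on $N_1$ by $(g,g')x=gxg'^{-1}$, and on $M$ through the first factor. Thus it acts on the differential graded algebra $\overline\Omega\otimes M$. The invariants of the first factor form the subalgebra $\cL$ of all $\hat f$. Write $C(-,-)$ for the total Hochschild complex with its cup product, and $D$ for its differential. The two projections of $\Gamma$ give homomorphisms of differential graded algebras
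\[
C(N_1,M)\xrightarrow{\ \pi_1\ }C(\Gamma,\overline\Omega\otimes M)\xleftarrow{\ \pi_2\ }C(N_1,\cL).
\]
Each term of $\overline\Omega\otimes M$ is injective for the first factor. So $\pi_2$ is a quasi-isomorphism, by the Lyndon--Hochschild--Serre spectral sequence.

Restriction to the diagonal gives a homomorphism $\res$ from the middle algebra to $C(N_1,\overline\Omega\otimes M)$. The composites $\res\pi_1$ and $\res\pi_2$ are the natural inclusions. The diagonal acts on $\fn$ by the adjoint action, which is linear. Hence $C(N_1,\overline\Omega\otimes M)$ is graded by order, and $\iota$ extends to an odd derivation of it, with $D\iota+\iota D=a$ in order $a$. Define
\[
\tau:C(N_1,\overline\Omega\otimes M)\to C(N_1,\cR\otimes M),\qquad\tau(\chi)=\kappa^*\iota\chi_p\bmod\cI.
\]
This is well defined because $\iota$ kills the functions $x_\gamma^p$. We have $D\tau=-\tau D$. Also $\tau\res\pi_1=0$, and $\tau\res\pi_2=0$ by (i).

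\emph{Step 2: the definition.} Given a cocycle $z\in C(N_1,M)$, write
\[
\pi_1z=\pi_2f+Dw\qquad\text{with }Df=0.
\]
Then $\tau\res w$ is a cocycle, and we let $\nabla[z]$ be its class.

If $\pi_2f+Dw=0$, then $f=Df'$, and the cocycle $w+\pi_2f'$ has the form $\pi_2f''+Dw'$. So $\tau\res w$ is a coboundary. Hence the class does not depend on $f$ and $w$. If $z=Dz'$, we may take $f=0$ and $w=\pi_1z'$, which gives zero. Thus $\nabla$ is well defined.

\emph{Step 3: the Leibniz rule.} Take data $(z,f,w)$ and $(z',f',w')$ as above. Put $\phi=\res\pi_2f$ and $\chi=\res w$, and define $\phi'$ and $\chi'$ likewise. We have
\[
\pi_1(zz')=\pi_2(ff')+D\big(w\,\pi_1z'+(-1)^{|z|}(\pi_2f)\,w'\big).
\]
So $\nabla[zz']$ is represented by
\[
\tau(\chi)z'+(-1)^{|z|}\sum_{a+a'=p}\tau(\phi_a\chi'_{a'}).
\]
The term with $a=0$ contributes $\phi_0\,\tau(\chi')$, and $\phi_0=z-D\chi_0$ is cohomologous to $z$. The term with $a=p$ is $\tau(\phi_p)\chi'_0=0$. In the other terms $D\phi_a=0$ and $D\chi'_{a'}=-\phi'_{a'}$. Hence
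\[
a'\phi_a\chi'_{a'}=\pm D(\phi_a\,\iota\chi'_{a'})-\phi_a\,\iota\phi'_{a'}.
\]
The map $\tau$ sends the first summand to a coboundary. It kills the second by (i), since $\iota(\phi_a\,\iota\phi'_{a'})=\iota\phi_a\cdot\iota\phi'_{a'}$. As $a'\ne0$ in $k$, we obtain $\nabla[zz']=\nabla[z]\,[z']+[z]\,\nabla[z']$.

\emph{Step 4: the value on $t_\gamma$.} Let $z$ represent $t_\gamma$. We may choose $z$, $f$ and $w$ with coefficients in $k\subseteq M$, and of weight $-p\gamma$. The weights of $\Lambda^2(\fn^*)$ and of $\opH^1(N_1,\fn^*)$ are sums of two negative roots, and $-p\gamma$ is neither a root nor such a sum. It follows that $f\in C^2(N_1,k)$.

Write $w=w^{1,0}+w^{0,1}$, with $w^{1,0}\in C^1(\Gamma,\overline\Omega^0)$ and $w^{0,1}\in\overline\Omega^1$. Then $dw^{0,1}=0$. Suppose $w^{0,1}$ were exact. After changing $w$ by a coboundary we would have $w^{0,1}=0$, and then $w^{1,0}$ would take values in $\opH^0(\overline\Omega)=k$. So $\pi_1t_\gamma=\pi_2[f]$ in $\opH^2(\Gamma,k)$. Restricting to the first factor would give $t_\gamma=0$, which is false.

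Now $\opH^1(\overline\Omega)$ has basis $\{x_\beta^{p-1}dx_\beta\}$. Hence $w^{0,1}=c_\gamma x_\gamma^{p-1}dx_\gamma+dg$ with $c_\gamma\ne0$. Since $\iota\,dg_p=pg_p=0$, we get $\tau\res w=c_\gamma(\kappa^*x_\gamma)^p$.

\emph{Step 5: conclusion.} By (ii) and \eqref{eq:free}, the weights of $\Hb(N_1,\cR\otimes M)$ lie in $\Pi-p(\N\Delta\setminus\{0\})$. So $\nabla$ kills $\psi(\cB)$, by Lemma \ref{lem:weights}(b). Applying $\nabla\psi$ to \eqref{eq:relation} shows that \eqref{eq:dF} maps to zero in $\Hb(N_1,\cR\otimes M)$. The long exact sequence finishes the proof.
\end{proof}

\section{The ring structure of $\Hb((U_J)_1,k)$}\label{sec:ring}

\subsection{Orbits of root vectors}

In this subsection $\Phi$ is not of type $G_2$, and $K=\Delta$. Thus $N=U_J$ and $M=k$.

\begin{lemma}\label{lem:orbit}
Let $\gamma\in\Phi(\fn)$ satisfy $\nu_J(\gamma)<p$. Then every obstruction form pulls back to zero under the orbit map $NT\to\fn$, $g\mapsto ge_\gamma$.
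\end{lemma}

\begin{proof}
By equivariance it suffices to restrict the forms, at the point $e=e_\gamma$, to the space $V=[\fn+\ft,e]$. Write $\nu_J(\gamma)=2+n_1+n_2$ as in the definition. Then $\dim V/ke=n_1$, the map $\ad e$ has rank $n_2$ on $V$, and $(\ad e)^2V=0$. By \eqref{eq:MC}, $\hat\xi$ restricts to $\xi-\frac12\xi\circ\ad e$. The two summands come from orders one and two. The second vanishes on $e$, and lies in a space of dimension $n_2$ that does not depend on $\xi$.

Expand $\iota\hat f_a\cdot\iota\hat g_{p-a}$ accordingly. A term with $u$ factors of the second kind is a form of degree $p-2-u$ on $V/ke$. It vanishes unless $u\le n_2$ and $p-2-u\le n_1$, and these inequalities contradict $\nu_J(\gamma)<p$. The same argument applies to $\iota\hat f_p$, where the degree is $p-1-u$.
\end{proof}

\begin{proposition}\label{prop:long}
If $F$ is a nonconstant structure polynomial, then $\sigma(F)$ is not a linear combination of long simple roots.
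\end{proposition}

\begin{proof}
Take $\fy=\fn$. Let $\cI$ consist of the forms in $\Theta(\fn)$ that pull back to zero under the orbit maps of all long root vectors in $\fn$. Condition (i) of Proposition \ref{prop:deriv} holds by Lemmas \ref{lem:nu} and \ref{lem:orbit}.

The complex $\cI$ is stable under contraction with $\ft$. By Lemma \ref{lem:torus}, the weights of $\Hb(\cI)$ lie in $pX\cap\Z\Phi$, which equals $p\Z\Phi$ because $p>h\ge[X:\Z\Phi]$. So each has the form $-p\sigma'$, where $\sigma'\in\N\Delta\setminus\{0\}$ is the average of $p$ positive roots. This gives (ii).

Suppose $\sigma'$ is a combination of long simple roots. These generate a simply-laced root lattice, so $\sigma'$ is at least as long as a long root. Hence the $p$ roots are long and all equal to $\sigma'$. The corresponding weight space of $\Theta(\fn)$ is spanned by $x_{\sigma'}^p$, which is not in $\cI$. We conclude that every $\sigma'$ that occurs involves a short simple root.

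The element \eqref{eq:dF} for a relation containing $F$ is nonzero, and its weight lies in $\Pi-p\sigma(F)$. The weights of $\Hb(N_1,\cI)$ lie in the sets $\Pi-p(\sigma'+\N\Delta)$. By Lemma \ref{lem:weights}(b), $\sigma(F)\in\sigma'+\N\Delta$ for some such $\sigma'$.
\end{proof}

For short roots we lift the orbit to a simply-laced group, as in the shared orbits of Brylinski and Kostant \cite{BK}. This provides a larger torus.

\begin{proposition}\label{prop:short}
Let $\Phi$ be of type $C_n$ or $F_4$, and let $F$ be a structure polynomial. If $\gamma\in\Sigma(F)$ is short, then $\nu_J(\gamma)\ge p$.
\end{proposition}

\begin{proof}
Suppose $\nu_J(\gamma)<p$. Write $G$ as the fixed points of a diagram involution $\varsigma$ of a group $\tilde G$ of type $A_{2n-1}$ or $E_6$. This group has the same Coxeter number as $G$. We have $\fn=\tilde\fn^\varsigma$ for the nilradical $\tilde\fn$ of a $\varsigma$-stable standard parabolic subalgebra. Take $\fy=\tilde\fn$ and $\kappa=1+\varsigma$. Then $e_\gamma=\kappa(\tilde e)$ for a root vector $\tilde e$ whose root $\tilde\gamma$ is not fixed by $\varsigma$. Let $\cI$ consist of the forms in $\Theta(\tilde\fn)$ that pull back to zero under the map $NT\to\tilde\fn$, $g\mapsto g\tilde e$. Condition (i) holds by Lemma \ref{lem:orbit}.

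We claim that $[\tilde\fn+\tilde\ft,\tilde e]=[\fn+\ft,\tilde e]$. Let $\tilde\beta$ be a root of $\tilde\fn$ such that $\tilde\beta+\tilde\gamma$ is a root. If $\varsigma\tilde\beta=\tilde\beta$, then $e_{\tilde\beta}\in\fn$. Otherwise $\varsigma\tilde\beta+\tilde\gamma$ is not a root. Indeed, two distinct roots with the same restriction to $T$ are interchanged by $\varsigma$, and here this would force $\varsigma\tilde\gamma=\tilde\gamma$. So $[e_{\tilde\beta},\tilde e]=[\kappa(e_{\tilde\beta}),\tilde e]$, which proves the claim.

Since $NT$ normalizes $\tilde\fn+\tilde\ft$, the claim holds at every point of the orbit. Hence $\cI$ is stable under contraction with $\tilde\ft$. As in the previous proof, the $\tilde\ft$-invariants of $\Theta(\tilde\fn)$ are the $p$-th powers of linear functions. So $\Hb(\cI)$ is concentrated in degree zero, and consists of $p$-th powers of linear functions that vanish at $\tilde e$. Evaluating the second tensor factor of \eqref{eq:dF} at $\tilde e$ gives $\partial F/\partial t_\gamma=0$.

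Finally, $p\sigma(F)\le4\rho$. The coefficients of the simple roots in $2\rho$ are at most $n(n+1)$ in type $C_n$ and at most $42$ in type $F_4$. So the coefficients of $\sigma(F)$ are less than $p$, and $F$ has degree less than $p$ in $t_\gamma$. Thus $\gamma\notin\Sigma(F)$.
\end{proof}

\subsection{Type $B_n$}

Here $\nu_\emptyset$ can be as large as $3n-1$, so a different argument is needed. Let $\Phi^+=\{\eps_i,\ \eps_i\pm\eps_l:i<l\}$, and say that the roots $\eps_i$ and $\eps_i\pm\eps_l$ ($l>i$) form \emph{row} $i$.

Fix $i$ and put $r=i-1$. Let $K=\Delta\setminus\{\alpha_r\}$, or $K=\Delta$ if $r=0$. The root vectors of row $i$ span an abelian ideal $\fv$ of the Lie algebra of $U\cap L_K$, and $\dim\fv=2(n-r)-1$. This ideal carries a nondegenerate quadratic form $q$, which is invariant under $U\cap L_K$. Let $\square$ be the Laplacian of $q$. Recall that $M=\Hb(\fu_K,k)$.

\begin{lemma}\label{lem:level}
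Any product of $2r+1$ elements of $\fv$ kills $M$. For $m,m'\in M$, the polynomial $P(y)=(y^am)(y^{a'}m')$ on $\fv$ has the following properties.
\begin{enumerate}
\item[(a)] If $a+a'>2r$, then $P$ vanishes wherever $q$ does.
\item[(b)] $\square^{r+1}P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\fu_K=(E\otimes V)\oplus\Lambda^2E$, where $\dim E=r$ and $V=kv_+\oplus\fv\oplus kv_-$ is an orthogonal space. Let $u$ run over an orthonormal basis of $\fv$. The algebra $\Lambda^\bullet(\fu_K^*)$ has generators $f_{j,\pm}$, $f_{j,u}$ and $f_{jl}=-f_{lj}$, where $1\le j,l\le r$. Write $\partial$ for the dual contractions. With suitable normalizations, $d$ kills $f_{j,\pm}$ and $f_{j,u}$, and
\[
df_{jl}=f_{j,+}f_{l,-}+f_{j,-}f_{l,+}+\sum_uf_{j,u}f_{l,u},\qquad
u\ \text{acts as}\ \sum_j(f_{j,u}\partial_{j,+}-f_{j,-}\partial_{j,u}).
\]
The $\eps_i$-coordinates of the weights of $\Lambda^\bullet(\fu_K^*)$ lie in $[-r,r]$, which gives the first assertion. It now suffices to study the coefficients in $s,s'$ of the product $m_1m_2$, where $m_1=\exp(sy)m$ and $m_2=\exp(s'y)m'$.

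If $q(y)=0$, then $y$ acts on $\fu_K^*$ with square zero and rank at most $2r$. Each power of $s$ or $s'$ then contributes an exterior factor from the image of $y$. This proves (a).

For (b), let $I$ be the ideal generated by the $f_{j,-}$, so that $I^{r+1}=0$. Let $M_c\subseteq M$ be the space of classes represented by cocycles in $I^c$. Then $M_cM_{c'}\subseteq M_{c+c'}$ and $M_{r+1}=0$. Put $Q=\sum_uu^2$ and $H=\sum_{j\ne l}f_{jl}\partial_{j,+}\partial_{l,+}$. Note that $d\partial_{j,+}+\partial_{j,+}d=\sum_{l\ne j}f_{l,-}\partial_{jl}$. So, modulo operators that map each $I^c$ into $I^{c+1}$,
\[
Q\equiv-\sum_{j,l,u}f_{j,u}f_{l,u}\partial_{j,+}\partial_{l,+}\equiv-(dH+Hd).
\]
Therefore $QM_c\subseteq M_{c+1}$. Since each $u$ acts as a derivation,
\[
\square(m_1m_2)=s(s-s')(Qm_1)m_2+s'(s'-s)m_1(Qm_2)+ss'Q(m_1m_2).
\]
As $Q$ commutes with $\fv$, this formula can be iterated. It shows that $\square^{r+1}(m_1m_2)$ takes values in $M_{r+1}=0$.
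\end{proof}

For a space $\fz$ with a quadratic form $q$, set $\cI(\fz)=q\Theta_{p-2}(\fz)+d(q\Theta_{p-2}(\fz))\subseteq\Theta(\fz)$.

\begin{lemma}\label{lem:quadric}
Let $q$ be nondegenerate, let $D=\dim\fz$, and suppose $p=D+2c$ with $c\ge1$. Let $\vol$ be a constant volume form on $\fz$.
\begin{enumerate}
\item[(a)] $\Hb(\cI(\fz))$ is one-dimensional, spanned by $\varpi=q^c\,\iota\vol$.
\item[(b)] The forms in $\cI(\fz)$ of degree less than $D-1$, together with those $g\,\iota\vol\in\cI(\fz)$ for which $\square^cg=0$, span an acyclic subcomplex $\cI'(\fz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\varpi$ is closed. Filter $\cI(\fz)$ by the subcomplexes $\cI_j=q^j\Theta_{p-2j}+d(q^j\Theta_{p-2j})$, for $1\le j<p/2$. A cocycle of a given degree in $\cI_j$ is cohomologous to one of the form $q^j\omega$ with $\iota\omega=0$. From $d(q^j\omega)=0$ we get $dq\wedge\omega=q\eta$ for some form $\eta$. Then $dq\wedge\eta=0$, and applying $\iota$ gives $2\omega=\iota\eta$.

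The Koszul complex of $dq$ has cohomology $k\vol$. So either $\eta\in k\vol$, in which case $q^j\omega\in k\varpi$, or $\eta=dq\wedge\eta'$. In the second case
\[
q^j\omega+\frac{d(q^{j+1}\iota\eta')}{2(j+1)}=q^{j+1}\Big(\eta'+\frac{d\iota\eta'}{2(j+1)}\Big).
\]
The left side is killed by $\iota$, so $q^j\omega\in\cI_{j+1}$. By descending induction on $j$, the class of $\varpi$ spans $\Hb(\cI(\fz))$.

For a homogeneous polynomial $g$ of degree $a$, we have
\[
\square^j(qg)=q\,\square^jg+2j(D+2a-2j+2)\,\square^{j-1}g.
\]
Hence $\square^cq^c=\prod_{j=1}^c2j(D+2j-2)\ne0$, and $\square^c(qg)=0$ whenever $a=2c-1$. A coboundary of degree $D-1$ in $\cI(\fz)$ has the form $d(q\,\iota\,\iota_Y\vol)=-\dv(qY)\,\iota\vol$, where $Y$ is a vector field with coefficients of degree $2c-1$. So it lies in $\cI'(\fz)$. Thus $\cI'(\fz)$ is a subcomplex, and the quotient $\cI(\fz)/\cI'(\fz)$ has basis $\varpi$. Both assertions follow.
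\end{proof}

\begin{proposition}\label{prop:B}
Let $\Phi$ be of type $B_n$. If some structure polynomial $F$ is nonconstant, then $p=h+1$ and $\alpha_n$ is orthogonal to $J$.
\end{proposition}

\begin{proof}
Write $\sigma(F)=\sum\sigma_l\eps_l$, and let $i$ be minimal with $\sigma_i\ne0$. Lemma \ref{lem:weights}(c) gives $\sigma_i=1$. So $F$ involves no variables from the rows before $i$, and is homogeneous of degree one in the variables of row $i$. By Lemma \ref{lem:semi}, $\sigma(F)$ is orthogonal to $J$. Hence $\alpha_{i-1}\notin J$ if $i>1$. Thus $J\subseteq K$, and $\psi(F)=F$.

Take $\fy=\fv\cap\fn$, with $\kappa$ the inclusion, and $\cI=\cI(\fy)$. Since $\fy\ne0$, its roots include $\eps_i$ and all $\eps_i+\eps_l$ with $l>i$. The quotient $\fz$ of $\fy$ by the radical of $q$ therefore has odd dimension $2m+1$.

\emph{The obstruction forms lie in $\cI\otimes M$.} As $\fy$ is abelian, \eqref{eq:MC} shows that the pullbacks of the obstruction forms are combinations of forms
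\[
\iota\xi\cdot y^am_0\ \ (a=p-\deg\xi)\qquad\text{and}\qquad\iota\xi\cdot\iota\xi'\cdot P(y)\ \ (\deg P=p-\deg\xi-\deg\xi').
\]
Here $\xi$ and $\xi'$ have constant coefficients, $m_0\in M$, and $P$ is as in Lemma \ref{lem:level}. The first kind vanishes, because $p-\dim\fv>2r$. A nonzero form of the second kind has $\deg\xi+\deg\xi'\le\dim\fv+1$, so $\deg P\ge p-2(n-r)>2r$. Then $q$ divides $P$. This follows from Lemma \ref{lem:level}(a) if $\dim\fv\ge3$, and from $\deg P\ge p-2\ge2$ if $\dim\fv=1$.

\emph{The cohomology of $\cI$.} The complex $\cI$ is stable under contraction with $\ft$. The $\ft$-invariants of $\Theta(\fy)$ are spanned by the $x_\gamma^p$ with $\gamma$ long, which are not in $\cI$, and by the forms of weight $-p\eps_i$, which come from $\fz$. By Lemmas \ref{lem:torus} and \ref{lem:quadric}, the inclusions $k\varpi\subseteq\cI(\fz)\subseteq\cI$ are quasi-isomorphisms. The form $\varpi$ is $N$-invariant, of degree $2m$ and weight $-p\eps_i$. It defines a class $\sum_{\gamma\in\Phi(\fy)}\omega_\gamma\otimes x_\gamma^p$ in $\opH^{2m}(N_1,k)\otimes\fy^{*(1)}$. The weight of $\omega_\gamma$ lies in $p\Z\Phi$, so $\omega_\gamma\in S^m(\fn^*)^{(1)}$ by \eqref{eq:free}.

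\emph{The root $\alpha_n$ is orthogonal to $J$.} Proposition \ref{prop:deriv} now gives a polynomial $Z$ such that $c_\gamma\,\partial F/\partial t_\gamma=Z\omega_\gamma$ for all $\gamma\in\Phi(\fy)$. By Euler's identity in the variables of row $i$,
\[
F=ZF',\qquad F'=\sum_\gamma c_\gamma^{-1}t_\gamma\omega_\gamma.
\]
The polynomial $F'$ has degree $m+1$ and weight $-p\eps_i$. It divides a semi-invariant of the connected group $P_J$, so it is itself a semi-invariant. Therefore $\eps_i$ is orthogonal to $J$, and $\alpha_i\notin J$. It follows that $\fy=\fv=\fz$ and $m+1=n-i+1=\hgt(\eps_i)$. So $F'$ is a nonzero multiple of $t_{\alpha_i}\cdots t_{\alpha_n}$. Thus $J$ contains no $\alpha_l$ with $l\ge i-1$, and $\alpha_n$ is orthogonal to $J$.

\emph{The prime is $h+1$.} Suppose instead that $p\ge2n+3$, so that $c=(p-\dim\fv)/2\ge r+2$. Among the forms listed above, those of degree $\dim\fv-1$ equal $\ell P\,\iota\vol$, where $\ell$ is linear and $\deg P=2c-1$. By Lemma \ref{lem:level}(b), $\square^{c-1}P=0$, and hence $\square^c(\ell P)=0$. So all the obstruction forms pull back into $\cI'(\fv)\otimes M$. The complex $\cI'(\fv)$ is $NT$-stable and acyclic. Proposition \ref{prop:deriv} then gives $\partial F/\partial t_\gamma=0$ for every $\gamma$ in row $i$. This is impossible, since $F$ has degree one in these variables.
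\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}\label{thm:iso}
Let $p>h$ and $J\subseteq\Delta$, and suppose that $(\Phi,p,J)$ is not exceptional. Then there is an isomorphism of graded $P_J$-algebras
\[
\Hb((U_J)_1,k)\cong S^\bullet(\fu_J^*)^{(1)}\otimes\Hb(\fu_J,k),
\]
where the right side is the usual tensor product of algebras.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:semi}, the isomorphism constructed in Lemma \ref{lem:criterion} is $P_J$-equivariant. So it suffices to show that no structure polynomial $F$ is nonconstant. Suppose one is, and write $\Sigma=\Sigma(F)$. Proposition \ref{prop:long} rules out types $A$, $D$ and $E$, and Proposition \ref{prop:B} rules out type $B$.

\emph{Types $C_n$ and $F_4$.} By Proposition \ref{prop:long}, $\Sigma$ contains a root that is not a combination of long simple roots. In these two types, a long positive root with this property is a sum of two orthogonal short positive roots. So $\Sigma$ contains a short root, by \eqref{eq:closed}. Every short $\gamma\in\Sigma$ has $\nu_J(\gamma)\ge p$, by Proposition \ref{prop:short}.

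In type $C_n$, Lemma \ref{lem:nu} forces $p=h+1$, $\gamma\in\Delta$ and $\nu_J(\gamma)=\nu_\emptyset(\gamma)$. The last equality means that $\beta+\gamma\notin\Phi$ for all $\beta\in J$. So $\gamma$ is orthogonal to $J$, and the triple is exceptional.

In type $F_4$, Lemma \ref{lem:nu} forces $p=13$. It also shows that the short roots in $\Sigma$ are among $\alpha_3$, $\alpha_4$, $\alpha_3+\alpha_4$ and $\alpha_2+\alpha_3$. As the triple is not exceptional, $J$ contains $\alpha_3$ or $\alpha_4$. In the first case $\nu_J(\alpha_2+\alpha_3)\le12$. In the second, $\alpha_2+\alpha_3\in\Sigma$ would imply $\alpha_2+\alpha_3+\alpha_4\in\Sigma$ by \eqref{eq:closed}. So all short roots of $\Sigma$ lie in $\Psi=\{\alpha_3,\alpha_4,\alpha_3+\alpha_4\}$.

Next, every long root of $\Sigma$ is a combination of $\alpha_1$ and $\alpha_2$. Otherwise write it as $\delta+\delta'$, with $\delta,\delta'$ orthogonal short positive roots and $\delta\in\Phi(\fu_J)$. By \eqref{eq:closed}, $\delta\in\Psi$. Then $\delta'\notin\Psi$, so $\delta'\in\Phi_J$, again by \eqref{eq:closed}. But then $\delta-\delta'$ is a root of $\fu_J$ with a negative coefficient, which is impossible.

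Since $\Sigma$ meets $\Psi$, exactly one of $\alpha_3,\alpha_4$ lies in $J$. The variables indexed by the other two roots of $\Psi$ span the twisted natural module for the corresponding $SL_2$. By \eqref{eq:closed}, this $SL_2$ fixes the remaining variables of $F$. It has a dense orbit on the natural module, so the invariant $F$ cannot involve the two variables from $\Psi$. This is a contradiction.

\emph{Type $G_2$.} By Lemma \ref{lem:weights}(c), $p=7$ and $|(\sigma(F),\beta^\vee)|\le2$ for all roots $\beta$. As the triple is not exceptional, $J$ consists of one root, to which $\sigma(F)$ is orthogonal. So either $J=\{\alpha_1\}$ and $\sigma(F)=3\alpha_1+2\alpha_2$, or $J=\{\alpha_2\}$ and $\sigma(F)=2\alpha_1+\alpha_2$. If $F$ is linear, it violates \eqref{eq:closed}. Otherwise $F$ is a quadratic invariant of the simple $SL_2$-module of dimension four or two, and these modules have none.
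\end{proof}

\section{Failure for small $p$}\label{sec:fail}

\subsection{A criterion}

Let $\alpha\in\Delta$, and partition $\Phi^+\setminus\{\alpha\}$ into $\alpha$-strings, including those with one element. Given regular vectors $y_1,y_2,y_3\in\Z\Phi\otimes\mathbb{R}$, the \emph{type} of a string $\Xi$ is the triple $(n_1,n_2,n_3)$, where $n_j=\#\{\beta\in\Xi:(y_j,\beta)<0\}$.

\begin{lemma}\label{lem:fail}
Let $p\ge h$, and let $\alpha$ be orthogonal to $J$. Suppose that $n_1+n_2+n_3=|\Xi|$ for every string $\Xi$, and that
\[
\sum_\Xi(n_1n_2+n_1n_3+n_2n_3)=p-2.
\]
Then $\cB$ is not a subalgebra of $\cA$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:levi} with $K=J\cup\{\alpha\}$. Then $u(\fn)=k[e]/(e^p)$ with $e=e_\alpha$. By Lemma \ref{lem:weights}(a), $e^{p-1}$ kills $\Lambda^\bullet(\fu_K^*)$. The periodic resolution gives $\opH^1(N_1,M)=M/eM$ and $\opH^2(N_1,M)=\ker e$. The weights of the first space lie in $\Pi$, and those of the second lie in $\Pi-p\alpha$. So it suffices to find two elements of $\opH^1(N_1,M)$ with nonzero product.

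The identity $(x+y)^{p-1}=\sum_a(-1)^ax^ay^{p-1-a}$ determines a diagonal map for the periodic resolution in degree two. It shows that the product of the classes of $m_1,m_2\in M$ is, up to sign,
\begin{equation}\label{eq:cup}
\sum_{a+a'=p-2}(-1)^a(e^am_1)(e^{a'}m_2).
\end{equation}

Replacing $y_j$ by $s_\alpha y_j$ does not change the types, so assume $(y_j,\alpha)<0$. Let $m_j$ be the exterior product of the $x_\beta$ with $\beta\in\Phi(\fu_K)$ and $(y_j,\beta)<0$. It is a cocycle, because the remaining root vectors of $\fu_K$ span a subalgebra. It involves the top $n_j$ roots of each string in $\Phi(\fu_K)$, and these strings include all those with more than one element.

Identify the top exterior power of $\fu_K^*$ with $k$. The product $\exp(s_1e)m_1\cdot\exp(s_2e)m_2\cdot\exp(s_3e)m_3$ is a product of confluent Vandermonde determinants, one for each string. So it equals
\[
c\prod_\Xi\prod_{j<l}(s_j-s_l)^{n_jn_l},\qquad c\ne0.
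\]
It is homogeneous of degree $p-2$. Setting $(s_1,s_2,s_3)=(s,1,0)$ gives a polynomial $\sum_ag_as^a=c\,s^u(s-1)^v$ with $u+v\le p-2$. By Wilson's theorem, $(-1)^aa!\,(p-2-a)!=1/(a+1)$ in $k$. Hence the product of \eqref{eq:cup} with $m_3$ is
\[
\sum_a\frac{g_a}{a+1}=\pm c\,\frac{u!\,v!}{(u+v+1)!}\ne0.\qedhere
\]
\end{proof}

\subsection{The exceptional cases}

The cases $A_2$, $B_2$ and $G_2$ of the next theorem recover the examples of \cite{DNN} and \cite{CN}.

\begin{theorem}\label{thm:fail}
Suppose that $(\Phi,p,J)$ is exceptional, or that $p=h$ and $J=\emptyset$. Then $\Hb((U_J)_1,k)$ and $S^\bullet(\fu_J^*)^{(1)}\otimes\Hb(\fu_J,k)$ are not isomorphic as graded $k$-algebras.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:criterion}, it suffices to find vectors as in Lemma \ref{lem:fail}.

\emph{The case $p=h$.} Since $h$ is odd, $\Phi$ has type $A_{p-1}$. Take any $\alpha\in\Delta$. Put $y_1=\rho$ and $y_2,y_3=-\alpha\pm u$, where $u$ is small and generic in $\alpha^\perp$. The one-element strings have type $(0,1,0)$ or $(0,0,1)$. The $h-2$ two-element strings have type $(0,1,1)$.

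\emph{Type $G_2$, $p=7$.} Take $\alpha=\alpha_1$ and $y_1=y_2=s_{\alpha_1}s_{\alpha_2}\rho$. Put $y_3=-\alpha-\varepsilon\theta$, where $\theta$ is the highest root and $\varepsilon>0$ is small. The two strings have types $(1,1,2)$ and $(0,0,1)$, so the sum is $5$.

\emph{Types $B_n$, $C_n$ and $F_4$, $p=h+1$.} Let $\alpha$ be a short simple root orthogonal to $J$. Let $K_0$ be the smallest connected subdiagram containing $\alpha$ and a long simple root. It has type $C_m$ for some $m\ge2$, and $\alpha=\eps_1-\eps_2$ in the standard coordinates for $C_m$.

Put $y_1=w\rho$, where $w\in W_{K_0}$ is chosen so that the positive roots on which $y_1$ is negative are $\alpha$, $2\eps_1$ and the $\eps_1\pm\eps_l$ with $l\ge3$. Put $v=\eps_3+\dots+\eps_m$ and
\[
y_2,y_3=-\alpha+\varepsilon(\eps_1+\eps_2)\pm(v+u+u').
\]
Here $u$ is generic in $K_0^\perp$, the vector $u'$ is generic in the span of $\eps_3,\dots,\eps_m$, and $\varepsilon>0$. We take $u$ small, then $\varepsilon$ much smaller, then $u'$ much smaller still.

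Consider first the strings in $\Phi_{K_0}$. The string $\{2\eps_2,\eps_1+\eps_2,2\eps_1\}$ has type $(1,1,1)$. The strings $\{\eps_2-\eps_l,\eps_1-\eps_l\}$ and $\{\eps_2+\eps_l,\eps_1+\eps_l\}$ have types $(1,1,0)$ and $(1,0,1)$. The one-element strings have type $(0,1,0)$ or $(0,0,1)$.

Now let $\beta$ be a positive root outside $\Phi_{K_0}$, so that $(y_1,\beta)>0$. If $(\alpha,\beta)=0$, then $y_2$ and $y_3$ have opposite signs on $\beta$. If $(\alpha,\beta)\ne0$, we claim that $|(v,\beta)|<|(\alpha,\beta)|$, so that both have the sign of $-(\alpha,\beta)$. In types $B_n$ and $C_n$, and whenever $m=2$, we have $(v,\beta)=0$. The remaining case is $\alpha=\alpha_4$ and $v=\alpha_2/2$ in type $F_4$. Let short roots have length one. If $\beta$ is long, then $|(v,\beta)|\le\frac12<1=|(\alpha,\beta)|$. If $\beta$ is short, then $(\beta,\theta)=1$ for the highest root $\theta$. Bessel's inequality for the orthogonal roots $\theta,\alpha_2,\alpha_4$ then gives $(v,\beta)=0$. This proves the claim.

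Thus $n_1+n_2+n_3=|\Xi|$ for all strings. Each two-element string contributes $1$ to the sum in Lemma \ref{lem:fail}. One three-element string contributes $3$, and the others contribute $2$. By \eqref{eq:strings}, the total is $d_2+2d_3+1=h-1=p-2$.
\end{proof}

\begin{corollary}\label{cor:borel}
Let $p$ be an odd prime. Then $\Hb(U_1,k)\cong S^\bullet(\fu^*)^{(1)}\otimes\Hb(\fu,k)$ as graded algebras if and only if $p>h$ in types $A$, $D$, $E$, and $p>h+1$ in types $B$, $C$, $F$, $G$.
\end{corollary}

\begin{proof}
For $p\ge h$, combine Theorems \ref{thm:iso} and \ref{thm:fail}. The Krull dimension of $\Hb(U_1,k)$ is the dimension of the variety $\{x\in\fu:x^{[p]}=0\}$ \cite{FP2}. For $p<h$ this is a proper subvariety of $\fu$ \cite{CLNP,UGA2}. So the two rings then have different Krull dimensions, as already observed in the introduction to \cite{DNN}.
\end{proof}

\end{document}
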